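\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,array}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\nv}{\mathbf{n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{All primary branches in the superlattice-two instability\\ of hexagonal Faraday waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Standing hexagons in the two-frequency Faraday experiment can lose stability to a subharmonic `superlattice-two' pattern whose spatial period is $2\sqrt3$ times larger. Tse, Rucklidge, Hoyle and Silber identified the group representation involved and showed that at least six branches bifurcate. We solve this local bifurcation problem completely, for the untruncated map and under explicit non-degeneracy conditions. The normal form has a cubic term that is missing from the earlier analysis. We show (a)~that there are exactly ten or exactly twelve branches, and that every orbit remaining near the hexagons converges, up to translation, to the hexagons or to one of these branches; (b)~that each of eight branches is stable for an open set of coefficients, the condition for superlattice-two being stricter than the one previously given; (c)~that one of these eight travels, with speed proportional to the cube of the distance from onset; and (d)~that no attractor near onset has the symmetry seen in time-averaged experimental images, although a weakly damped harmonic mode, if present, produces that symmetry approximately.
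\end{abstract}

\section{Introduction}\label{sec:intro}

A layer of fluid shaken vertically with two commensurate frequencies supports many kinds of standing wave, including superlattice patterns with structure on two length scales. One of these, the superlattice-two pattern of Kudrolli, Pier \& Gollub~\cite{KPG}, appears when hexagons oscillating with the forcing period~$T$ undergo a period-doubling instability. Snapshots show stripes, and repeat on a cell containing twelve of the original hexagons. The time-averaged image repeats on a cell of three hexagons and looks invariant under $60^\circ$ rotations.

Tse et al.~\cite{TRHS} deduced from the snapshots that the marginal modes span a particular six-dimensional irreducible representation (irrep) of a group of order~144. They obtained six branches from the equivariant branching lemma~\cite{GSS}, identified one with superlattice-two, and computed stability from a quintic normal form. None of their branches drifts. A spatio-temporal symmetry explained the length scale of the average, but its apparent $60^\circ$ symmetry was left open. Rucklidge, Silber \& Fineberg~\cite{RSF} corrected the character table and treated two- and three-dimensional irreps of the same group. Matthews~\cite{Mat} automated the search for axial subgroups (isotropy subgroups with one-dimensional fixed-point subspace) and applied it to instabilities of periodic patterns; see also~\cite{RM}.

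A list of axial subgroups gives only a lower bound on the number of branches, since branches with less symmetry can also be generic~\cite{Field}. Nor does it exclude more complicated attractors. This matters for the experiment: a cycle visiting the three orientations of the stripes could have striped snapshots and a hexagonal average. Our aim is to determine all the recurrent dynamics near the bifurcation.

The argument has three stages. First we recompute the normal form. In the notation of~\cite{TRHS}, the equation for the amplitude~$A$ admits the term
\begin{equation}\label{missing}
 \alpha_3\,\bar A\,(\bar B^2+C^2),
\end{equation}
which was omitted there, along with several quintic terms. With~\eqref{missing} restored, the cubic truncation has isolated circles of solutions. It is the real-coefficient case of the normal form for Hopf bifurcation with cubic symmetry, whose circles were found by Ashwin \& Podvigina~\cite{AP} (see also~\cite{LM}); its potential and the minima of that potential are also familiar from superconductivity~\cite{SU}. In those problems the phase along each circle is free, whereas here it is not. The second stage is to find how each phase locks. On one circle the locking vanishes at first order in the quintic terms, and the second-order calculation yields a travelling pattern. Finally we prove that there is no other recurrent behaviour.

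We find four or six branches beyond those of~\cite{TRHS}. Two of them are axial, so their existence alone is within reach of the method of~\cite{Mat}, and we claim no priority for it. The others are not axial. The exact count, the stability results, the travelling branch and the convergence result appear to be new.

Section~\ref{sec:ideas} sets up the problem and section~\ref{sec:group} derives the terms allowed by symmetry. The main result is stated and proved in section~\ref{sec:bif}, which ends with the time averages. Section~\ref{sec:disc} discusses the consequences for experiments.

\section{Group theoretic and dynamical ideas}\label{sec:ideas}

We adopt the framework of~\cite{TRHS}. Solutions are periodic on the twelve-hexagon cell, and stability is understood within this class and up to translations. The spatial symmetry group $\Gamma^s$ of the hexagons is generated by the reflection $\kappa_x$, which reverses~$x$, the $60^\circ$ rotation~$\rho$, and the translations $\tau_1$, $\tau_2$ by $(\frac{\sqrt3}2,\frac12)$ and $(0,1)$ in units of the hexagon spacing. We put $\kappa_y=\kappa_x\rho^3$. On the centre manifold the stroboscopic map is
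\begin{equation}\label{map}
 z_{q+1}=g(z_q;\mu),\qquad \mathbf d_{q+1}=\mathbf d_q+\mathbf h(z_q;\mu),
\end{equation}
where $z\in\Cset^3$ holds the marginal amplitudes, $\mathbf d\in\Rset^2$ is the position of the pattern, $g(0;\mu)=0$ and $Dg(0;\mu)=-(1+\mu)I$. For $\gamma\in\Gamma^s$ we have $g(\gamma z)=\gamma g(z)$ and $\mathbf h(\gamma z)=J_\gamma\mathbf h(z)$, where $J_\gamma$ is the linear part of $\gamma$ acting on the plane. Both maps are assumed to have sufficiently many derivatives. The time shift $\tau_t$ acts as $-I$, and $\Gamma=\Gamma^s\times\langle\tau_t\rangle$. A tilde denotes composition with~$\tau_t$.

Terms of even degree in $g$ are non-resonant. After an equivariant polynomial change of coordinates we therefore have
\begin{equation}\label{nf}
 g(z;\mu)=-z-f(z;\mu)+O(|z|^{10}),
\end{equation}
where $f$ is a $\Gamma$-equivariant polynomial in~$z$. The remainder need not be odd, so we use a Lyapunov--Schmidt reduction (cf.~\cite{CG}). Write a pair of points as $z_\pm=\pm z+v$. The sum of the two equations $g(z_\pm)=z_\mp$ is
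\[
 g(z+v)+g(-z+v)-2v=0,
\]
whose $v$-derivative at the bifurcation point is $-4I$. Its unique small solution $v(z;\mu)$ is $\Gamma^s$-equivariant, even in~$z$, and $O(|z|^{10})$. The difference of the two equations is
\begin{equation}\label{F}
 F(z;\mu)\equiv-\tfrac12\left[g(z_+)-g(z_-)\right]-z=0 .
\end{equation}
The function $F=f+O(|z|^{10})$ is exactly $\Gamma$-equivariant. Its non-zero roots $\pm z$ correspond to the small period-two orbits, and the isotropy subgroup of $z$ in $\Gamma$ is the spatio-temporal symmetry group of the orbit. The Floquet multipliers are the eigenvalues of
\begin{equation}\label{floq}
 Dg(z_-)Dg(z_+)=(I+DF(z))^2+O(|z|^9).
\end{equation}
In time $2T$ the pattern moves by $\mathbf D(z)=\mathbf h(z_+)+\mathbf h(z_-)$, which is equivariant and even in~$z$.

We shall also need two standard results.
\begin{enumerate}
\item[(R1)] The $\omega$-limit set of a precompact orbit of a continuous map is invariant, and the restriction of the map to it is chain transitive. A map of a compact metric space has the same chain recurrent points as any of its iterates. If some continuous function decreases strictly along non-constant orbits and takes finitely many values on the fixed points, then all chain recurrent points are fixed. See~\cite{Con,HSZ}.
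\item[(R2)] A compact normally hyperbolic invariant manifold of a diffeomorphism has a neighbourhood with the following property. Every sufficiently $C^1$-close diffeomorphism has a $C^1$-close invariant manifold, which contains every full orbit lying in that neighbourhood~\cite[Theorem~4.1]{HPS}.
\end{enumerate}

\section{Finding the equivariants for the superlattice-two problem}\label{sec:group}

The irrep identified in~\cite{TRHS} acts on three complex amplitudes $(A,B,C)$ by
\begin{gather*}
 \kappa_x:(A,\bar C,\bar B),\qquad \rho:(B,C,\bar A),\\
 \tau_1:(e^{i\pi/3}A,e^{2i\pi/3}B,e^{i\pi/3}C),\qquad
 \tau_2:(e^{2i\pi/3}A,e^{i\pi/3}B,e^{-i\pi/3}C).
\end{gather*}
Its structure is clearer in the coordinates $z=(A,\bar B,C)$. With $\omega=e^{2\pi i/3}$,
\begin{gather*}
 \kappa_xz=(z_1,z_3,z_2),\qquad \rho^2z=(z_3,z_1,z_2),\qquad \rho^3z=\bar z,\\
 \tau_1^2=\tau_2^{-2}=\omega I,\qquad \tau_1^3=\diag(-1,1,-1),\qquad \tau_2^3=\diag(1,-1,-1).
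\end{gather*}
So $\Gamma$, of order 288, is generated by all permutations and sign changes of the coordinates, multiplication by~$\omega$, and complex conjugation. We write
\[
 w_j=z_j^2,\qquad S=\sum|z_j|^2,\qquad W=\sum w_j,\qquad P=\sum w_j^2,
\]
together with $z\cdot z'=\sum z_jz_j'$ and $\ip{z}{z'}=\re(\bar z\cdot z')$.

Define the \emph{weight} of a monomial to be its degree in $z$ minus its degree in~$\bar z$. A $\Gamma$-equivariant polynomial is determined by its first component, which must have real coefficients and be symmetric in the indices 2 and~3. Its monomials must be odd in $(z_1,\bar z_1)$, even in each of the other two pairs, and of weight $1$ modulo~6. These conditions are also sufficient.

At degree three they allow $|z_1|^2z_1$, $(|z_2|^2+|z_3|^2)z_1$ and $(z_2^2+z_3^2)\bar z_1$. We call the coefficients of these terms in $g$, at $\mu=0$, $\alpha_1$, $\alpha_2$ and~$\alpha_3$. The third term is~\eqref{missing}. As a direct check, $\tau_1$ multiplies $\bar AC^2$ by $e^{i\pi/3}$ and $\tau_2$ multiplies it by $e^{-4i\pi/3}=e^{2i\pi/3}$, just as they do~$A$. At degree five the weights are $1$ and $-5$, and at degree seven they are $1$, $-5$ and~$7$. Hence
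\begin{equation}\label{f}
 f=\mu z-N(z)-E(z)-R(z)+O(|\mu||z|^3+|z|^7),
\end{equation}
where $E$ is a quintic of weight one, whose coefficients will not matter, and
\begin{align}
 N_j&=(aS+b|z_j|^2)z_j+cW\bar z_j,\label{N}\\
 R_j&=\bar z_j\left(\nu_1\bar w_j^2+\nu_2\bar w_j\bar W+\nu_3\bar W^2+\nu_4\bar P\right).\label{R}
\end{align}
Here $a=\alpha_2$, $b=\alpha_1-\alpha_2-\alpha_3$ and $c=\alpha_3$. The coefficient of $\bar A^5$, called $\nu$ in~\cite{TRHS}, is $\nu=\nu_1+\nu_2+\nu_3+\nu_4$. The cubic $N$ is the gradient of
\[
 Q=\tfrac14\Big(aS^2+b\sum|z_j|^4+c|W|^2\Big),
\]
which is invariant under $z\to e^{i\theta}z$ for every~$\theta$. The breaking of this accidental symmetry will be measured by
\begin{gather}
 \Lambda(z)=z\cdot\overline{R(z)}=\nu_1\sum w_j^3+(\nu_2+\nu_4)WP+\nu_3W^3,\label{Lam}\\
 m_1=\nu_1+2\nu_4,\qquad m_2=3\nu_1+2\nu_2+2\nu_4 .\nonumber
\end{gather}

For the drift, let $\nv_1=(0,1)$, $\nv_2=(-\frac{\sqrt3}2,-\frac12)$ and $\nv_3=(\frac{\sqrt3}2,-\frac12)$, so that $\mathbf D=\frac23\sum(\mathbf D\cdot\nv_j)\nv_j$. Permuting the $z_j$ permutes the $\nv_j$ in the same way, and conjugation reverses~$\mathbf D$. Thus the Taylor series of $\mathbf D\cdot\nv_1$ is symmetric in 2 and~3, and consists of imaginary parts of monomials that are even in each pair and have weight $0$ modulo~6. Using $\sum\nv_j=0$, we obtain
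\begin{equation}\label{D}
 \mathbf D=\sum_j\im\left(\beta_0w_j\bar W+\beta_1w_j^3+\beta_2w_jP+\beta_3w_j^2W+\beta_4w_jW^2+Z_j\right)\nv_j+O(|z|^8),
\end{equation}
where $Z_j$ is a sextic of weight zero and all coefficients are real functions of~$\mu$.

\section{Solution of the bifurcation problem}\label{sec:bif}

The solutions fall into the six types in tables~\ref{tab:br} and~\ref{tab:st}. Type~VI is included only when
\[
 \ell\equiv\frac{b+4c}{b+2c}>0 .
\]
We assume that $b$, $c$, $b+2c$ and $b+4c$ are non-zero, and that so are the numbers $\Delta$ and $L$ in table~\ref{tab:st} for each type included. These conditions hold for an open dense set of coefficients. Our main result is as follows.

\medskip\noindent\emph{There is a neighbourhood $U$ of $z=0$ such that, for all sufficiently small $|\mu|$:}
\begin{enumerate}\itshape
\item[(i)] Up to symmetry, the period-two orbits of $g$ in $U$ are exactly those of table~\ref{tab:br}. There are twelve branches if $\ell>0$ and ten if $\ell<0$. Each exists for $\mu\Delta>0$ and has $z=\sqrt{\mu/\Delta}\;e^{i\theta}\ev+O(|\mu|^{3/2})$.
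\item[(ii)] These orbits are hyperbolic. The number of unstable multipliers is the number of negative entries among $\Delta$, the four transverse signs in table~\ref{tab:st}, and either $-L$ (odd-numbered branches) or $L$ (even-numbered branches).
\item[(iii)] The drift $\mathbf D$ vanishes on every branch except branch~10. There it is parallel to the $x$-axis and, with the $\beta_j$ evaluated at $\mu=0$,
\begin{equation}\label{speed}
 D_x=-\sqrt3\left(\beta_1+2\beta_2-\frac{\beta_0m_1}{c}\right)\left(\frac{\mu}{2a+b}\right)^3+O(\mu^4).
\end{equation}
\item[(iv)] Every forward orbit of $g$ that remains in $U$ converges to $0$ or to one of these period-two orbits.
\end{enumerate}

\begin{table}[htb]
\centering\small
\setlength{\extrarowheight}{3pt}
\begin{tabular}{|c|c|r|c|l|c|c|}\hline
type & $\ev$ & branch & $\theta$ & isotropy subgroup & order & $\dim\mathrm{Fix}$\\\hline
I & $(1,0,0)$ & 1 & $0$ & $\langle\tau_2^3,\kappa_x,\rho^3,\tilde\tau_1^3\rangle$ & 16 & 1\\
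 & & 2 & $\pi/2$ & $\langle\tau_2^3,\kappa_x,\tau_1^3\rho^3,\tilde\tau_1^3\rangle$ & 16 & 1\\\hline
II & $(1,1,1)$ & 3 & $0$ & $\langle\kappa_x,\rho\rangle$ & 12 & 1\\
 & & 4 & $\pi/2$ & $\langle\kappa_x,\tilde\rho\rangle$ & 12 & 1\\\hline
III & $(0,1,1)$ & 5 & $0$ & $\langle\kappa_x,\rho^3,\tilde\tau_2^3\rangle$ & 8 & 1\\
 & & 6 & $\pi/2$ & $\langle\kappa_x,\tau_2^3\rho^3,\tilde\tau_2^3\rangle$ & 8 & 1\\\hline
IV & $(1,\omega,\omega^2)$ & 7 & $0$ & $\langle\tau_1^2\rho^2,\kappa_y\rangle$ & 6 & 1\\
 & & 8 & $\pi/2$ & $\langle\tau_1^2\rho^2,\tilde\kappa_y\rangle$ & 6 & 1\\\hline
V & $(0,1,i)$ & 9 & $0$ & $\langle\tilde\tau_2^3,\tau_1^3\rho^3\rangle$ & 4 & 2\\
 & & 10 & $-\pi/4$ & $\langle\tilde\tau_2^3,\kappa_y\rangle$ & 4 & 2\\\hline
VI & $(i\sqrt\ell,1,1)$ & 11 & $0$ & $\langle\kappa_x,\tilde\tau_2^3\rho^3\rangle$ & 4 & 2\\
 & & 12 & $\pi/2$ & $\langle\kappa_x,\tau_2^3\rho^3\rangle$ & 4 & 2\\\hline
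\end{tabular}
\caption{\sl All primary branches. Branches 1--6 are those of~\cite{TRHS}, with the same numbering. Branch~2 is superlattice-two and branch~10 is the travelling pattern.}
\label{tab:br}
\end{table}

\begin{table}[htb]
\centering\small
\setlength{\extrarowheight}{3pt}
\begin{tabular}{|c|l|l|l|}\hline
type & $\Delta$ & transverse signs & $L$\\\hline
I & $a+b+c$ & $-b,\ -b,\ -(b+2c),\ -(b+2c)$ & $\nu_1+\nu_2+\nu_3+\nu_4$\\
II & $3a+b+3c$ & $b,\ b,\ -c,\ -c$ & $3\nu_1+9(\nu_2+\nu_4)+27\nu_3$\\
III & $2a+b+2c$ & $b,\ -c,\ -b,\ -(b+4c)$ & $2\nu_1+4(\nu_2+\nu_4)+8\nu_3$\\
IV & $3a+b$ & $b,\ b,\ c,\ c$ & $3\nu_1$\\
V & $2a+b$ & $-b,\ -b,\ b+2c,\ c$ & $m_1m_2\,bc(b+2c)$\\
VI & $(2+\ell)a+b+(2-\ell)c$ & $b,\ c,\ b+2c,\ -bc(b+2c)$ & $\Lambda(i\sqrt\ell,1,1)$\\\hline
\end{tabular}
\caption{\sl Branching and stability data. Except for type~V, $L=\Lambda(\ev)$.}
\label{tab:st}
\end{table}

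\subsection{The cubic truncation}\label{sec:cubic}

The circles in this subsection are known~\cite{AP,LM}. We give a short derivation because we need both completeness and the signs of the eigenvalues. We seek $z\ne0$ such that $N(z)=\Delta z$ for some real~$\Delta$.

If $W=0$, then~\eqref{N} and $b\neq0$ show that the non-zero $w_j$ have equal modulus. Since they sum to zero, there are three at $120^\circ$ to each other (type~IV) or two opposite ones (type~V).

If $W\ne0$, rotate the phase so that $W$ is real. Multiplying the $j$th equation by $z_j$ shows that $w_j$ is real. When $w_j\neq0$, write $s_j$ for its sign; the equation becomes
\begin{equation}\label{sj}
 b|w_j|+cs_jW=\Delta-aS .
\end{equation}
So $|w_j|$ depends only on~$s_j$. If the signs all agree we have type I, II or~III. If there is just one of each sign, subtraction gives $(b+2c)W=0$, which is excluded. Otherwise $w$ is proportional to a permutation of $(-\ell,1,1)$ with $\ell>0$, and subtraction gives $b(1-\ell)+2c(2-\ell)=0$. This is type~VI. Up to symmetry and complex multiples, the solutions are therefore the vectors $\ev$ of table~\ref{tab:br}, and $N(\ev)=\Delta\ev$ with $\Delta$ as in table~\ref{tab:st}.

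For each type let $\sigma=\operatorname{sgn}\Delta$, $r=|\Delta|^{-1/2}$ and $p=r\ev$, so that $N(p)=\sigma p$. The symmetric operator $H=DN(p)-\sigma I$ satisfies $Hp=2\sigma p$ and $H(ip)=0$. The \emph{transverse signs} are the signs of its other four eigenvalues. We read them from
\begin{align}
 \ip{y}{Hy}={}&\sum(aS+b|p_j|^2-\sigma)|y_j|^2+c\re(\bar W\,y\cdot y)\nonumber\\
 &+2a\ip py^2+2b\sum(\re\bar p_jy_j)^2+2c\,|p\cdot y|^2,\label{H}
\end{align}
where $S$ and $W$ are evaluated at~$p$. When $p_j\ne0$ we put $y_j=(\xi_j+i\eta_j)p_j/|p_j|$.

\emph{Types I--III.} Let $k$ components be non-zero. On these components, vectors $\xi$ and $\eta$ with zero sum have eigenvalues $2br^2$ and $-2kcr^2$, each $k-1$ times. Each vanishing component contributes $-br^2$ and $-(b+2kc)r^2$.

\emph{Type IV.} On the subspace $\sum\xi_j=\sum\eta_j=0$, use the complex coordinates $\hat\xi=\sum\omega^{2(j-1)}\xi_j$ and $\hat\eta=\sum\omega^{2(j-1)}\eta_j$. The form is $2r^2\big(\frac23b|\hat\xi|^2+c|\hat\xi+i\hat\eta|^2\big)$, with signs $b,b,c,c$.

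\emph{Type V.} The form is
\[
 -br^2|y_1|^2+2r^2\left[a(\xi_2+\xi_3)^2+b(\xi_2^2+\xi_3^2)+c(\xi_2-\xi_3)^2+c(\eta_2-\eta_3)^2\right].
\]
Besides the double eigenvalue $-br^2$, this gives
\begin{equation}\label{HV}
 H\bar p=2(b+2c)r^2\,\bar p,\qquad H(i\bar p)=4cr^2\,i\bar p .
\end{equation}

\emph{Type VI.} Here $s=(-1,1,1)$ and $W=br^2/(b+2c)$. Put $\xi_j'=|p_j|\xi_j$. By~\eqref{sj}, the form is
\[
 2\Big[a\big(\textstyle\sum\xi_j'\big)^2+b\sum\xi_j'^2+c\big(\sum s_j\xi_j'\big)^2\Big]
 +2c\Big[\big(\sum s_j|p_j|\eta_j\big)^2-W\sum s_j\eta_j^2\Big].
\]
The two directions antisymmetric in the indices 2 and~3 give the signs of $b$ and $-cW$. The symmetric $\eta$-block has a null vector and trace $2cS$, so it gives the sign of~$c$. On the symmetric $\xi$-block, the first bracket is a form in $(\xi_1',\xi_2')$ with determinant
\[
 (a+b+c)(4a+2b+4c)-4(a-c)^2=2(b+2c)\Delta .
\]
This block contains the eigenvalue $2\sigma$, so its other eigenvalue has the sign of $b+2c$.

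This establishes the transverse signs in table~\ref{tab:st}. In every case the kernel of $H$ is spanned by~$ip$.

\subsection{Phase locking}\label{sec:lock}

Let $z\ne0$ be a small root of~\eqref{F} and put $\hat z=z/|z|$. Then
\[
 (\mu/|z|^2)\,\hat z=N(\hat z)+O(|\mu|+|z|^2).
\]
Every $\Delta$ is non-zero. It follows by compactness that, as $(z,\mu)\to0$, we have $\mu\ne0$ and $z/\sqrt{|\mu|}$ approaches the symmetric images of those circles $\{e^{i\theta}p\}$ for which $\sigma=\operatorname{sgn}\mu$. So it suffices to find all roots near each circle.

Set $\mu=\sigma\eps^2$, $z=\eps\zeta$ and $X=\eps^{-3}F$. By section~\ref{sec:group},
\begin{equation}\label{X}
 X(\zeta)=\sigma\zeta-N(\zeta)-\eps^2\left[E_1(\zeta)+R(\zeta)\right]-\eps^4E_2(\zeta)+O(\eps^6),
\end{equation}
where $E_1$ has weight one and $E_2$ has weights $1$, $-5$ and~$7$. This expansion and those derived from it hold in the $C^1$ norm. Write $\zeta=e^{i\theta}(p+y)$ with $\ip{y}{ip}=0$. The implicit function theorem solves the five components of $e^{-i\theta}X=0$ orthogonal to $ip$, giving a unique $y(\theta,\eps)=O(\eps^2)$. Along the resulting curve $\zeta(\theta)$, the remaining equation is equivalent to
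\[
 \phi(\theta)\equiv\ip{i\zeta}{X(\zeta)}=0 .
\]
The phase invariance of $Q$ gives $\ip{i\zeta}{\sigma\zeta-N(\zeta)}=0$, so
\begin{equation}\label{phi}
 \phi=\eps^2\left[\im\Lambda(\zeta)-\ip{i\zeta}{E_1(\zeta)}\right]-\eps^4\ip{i\zeta}{E_2(\zeta)}+O(\eps^6).
\end{equation}

By uniqueness, an element of $\Gamma$ that preserves the circle also preserves the curve. One such element is the scalar $e^{i\pi/3}=-\omega^2$. Also each $p$ is fixed by an antilinear element, namely $\rho^3$, $\kappa_y$, $\tau_1^3\rho^3$ or $\tilde\tau_2^3\rho^3$. Therefore, exactly,
\begin{equation}\label{sym}
 \phi(\theta+\pi/3)=\phi(\theta),\qquad \phi(-\theta)=-\phi(\theta).
\end{equation}
The antilinear symmetry also makes $\Lambda(p)$ real and $\ip{ip}{E_1(p)}$ zero. Hence
\begin{equation}\label{six}
 \phi=\eps^2r^6\Lambda(\ev)\sin6\theta+O(\eps^4).
\end{equation}
By~\eqref{sym}, $\phi$ vanishes at the multiples of $\pi/6$. For all types but~V, equation~\eqref{six} shows that these roots are simple and that there are no others. Each is related by symmetry to $\theta=0$ or to $\theta=\pi/2$.

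For type~V, $\Lambda(\ev)=0$ whatever the coefficients. The reason is that the element $z\to(z_1,z_3,-z_2)$ of $\Gamma$ sends $p$ to~$ip$. So $\phi$ has period $\pi/2$ as well as $\pi/3$, and hence period~$\pi/6$. The same element forces $E_1(p)$ to be a multiple of $p$, necessarily a real one. At $p$ we have $w=r^2(0,1,-1)$, $W=0$ and $P=2r^4$, so that
\begin{equation}\label{RV}
 R(p)=m_1r^4\bar p,\qquad \Lambda(p+y)=m_2r^4\,W(p+y)+O(|y|^2).
\end{equation}
The equation for $y$ is $Hy=-\eps^2[E_1(p)+e^{-6i\theta}R(p)]+O(\eps^4)$. Using~\eqref{HV},
\[
 y=\eps^2\left[k_0\,p-\frac{m_1r^2}{2}\left(\frac{\cos6\theta}{b+2c}-\frac{i\sin6\theta}{2c}\right)\bar p\right]+O(\eps^4)
\]
for some real constant $k_0$. Since $p\cdot p=0$ and $p\cdot\bar p=2r^2$,
\begin{equation}\label{WV}
 W(p+y)=-2\eps^2m_1r^4\left(\frac{\cos6\theta}{b+2c}-\frac{i\sin6\theta}{2c}\right)+O(\eps^4).
\end{equation}
Now substitute into~\eqref{phi}, using $\Lambda(\zeta)=e^{6i\theta}\Lambda(p+y)$. At order $\eps^4$, the term $\im\Lambda$ gives a multiple of $\sin12\theta$. The terms in $E_1$ and $E_2$ contain only the harmonics $0$ and $\pm6$, so their sum vanishes because $\phi$ is odd with period~$\pi/6$. What remains is
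\begin{equation}\label{twelve}
 \phi=\eps^4r^8\,\frac{m_1m_2\,b}{2c(b+2c)}\,\sin12\theta+O(\eps^6).
\end{equation}
The roots are thus exactly the multiples of $\pi/12$, and they are simple. Each is related by symmetry to $\theta=0$ or to $\theta=-\pi/4$.

On every circle the two representatives have opposite signs of $\phi'$, so they are not related by symmetry. Each root has the same isotropy subgroup as its limit $e^{i\theta}p$: one inclusion follows from uniqueness and the other from continuity. These subgroups are read off from the action in section~\ref{sec:group} and listed in table~\ref{tab:br}. This proves~(i).

\subsection{Stability results}\label{sec:stab}

At a root, $DX$ is conjugate to $-H+O(\eps^2)$. Five of its eigenvalues tend to the non-zero eigenvalues of~$-H$. To find the sixth, $\lambda$, compute $\det DX$ in the coordinates $(\theta,y)$ by eliminating the invertible $y$-block. Dividing by the other five eigenvalues gives
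\[
 \lambda=(1+o(1))\,\phi'(\theta)/|p|^2 .
\]
By~\eqref{six} and~\eqref{twelve}, $\lambda$ has exact order $\eps^2$ or~$\eps^4$. It has the sign of $L$ on odd-numbered branches and of $-L$ on even-numbered ones.

Let $M$ be the matrix~\eqref{floq}. Then
\[
 \eps^{-2}(M-I)=2DX+\eps^2(DX)^2+O(\eps^7).
\]
The small eigenvalue is simple and uniformly separated from the others, so the remainder moves it by only $O(\eps^7)$. The multipliers are therefore $1+2\eps^2\lambda(1+o(1))$ and $1-2\eps^2h+o(\eps^2)$, where $h$ runs over the non-zero eigenvalues of~$H$. This proves~(ii).

Types III and~VI always have a negative transverse sign, so they are unstable. The other four types have all transverse signs positive in four complementary sectors of the $(b,c)$-plane, with the outcome shown in table~\ref{tab:sel}. In each sector the selected type is the only local minimum of $Q$ on the unit sphere, and so it is the global minimum. Since $4Q(\ev)=\Delta|\ev|^2$, it is supercritical only if all types are. Thus exactly one branch is stable if all branches are supercritical, and none is stable otherwise.

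\begin{table}[htb]
\centering\small
\setlength{\extrarowheight}{3pt}
\begin{tabular}{|l|l|l|}\hline
sector & supercritical if & stable branch when supercritical\\\hline
$b<0$, $b+2c<0$ & $a+b+c>0$ & 2 if $\nu>0$, otherwise 1\\
$b>0$, $c<0$ & $3a+b+3c>0$ & 4 if $\nu_1+3\nu_2+9\nu_3+3\nu_4>0$, otherwise 3\\
$b>0$, $c>0$ & $3a+b>0$ & 8 if $\nu_1>0$, otherwise 7\\
$b<0$, $b+2c>0$ & $2a+b>0$ & 10 if $m_1m_2<0$, otherwise 9\\\hline
\end{tabular}
\caption{\sl Pattern selection at onset.}
\label{tab:sel}
\end{table}

In particular, superlattice-two bifurcates stably if and only if
\begin{equation}\label{SL2}
 \alpha_1>0,\qquad \alpha_2-\alpha_1>|\alpha_3|,\qquad \nu>0 .
\end{equation}
The middle condition replaces the condition $\alpha_2>\alpha_1$ of~\cite{TRHS}, which is not sufficient.

\subsection{Drift}\label{sec:drift}

With the exception of branch~10, every isotropy subgroup in table~\ref{tab:br} contains an element whose spatial part is a non-trivial rotation. This rotation fixes $\mathbf D$, so $\mathbf D=0$.

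On branch~10 the symmetry $\kappa_y$ makes $\mathbf D$ parallel to the $x$-axis. We have $e^{6i\theta}=i$, so~\eqref{WV} gives $W(p+y)=i\eps^2m_1r^4/c+O(\eps^4)$. At $z=\eps e^{i\theta}(p+y)$, with errors $O(\eps^8)$,
\[
 \im(w_2\bar W)=-(\eps r)^6m_1/c,\qquad \im w_2^3=(\eps r)^6,\qquad \im(w_2P)=2(\eps r)^6 .
\]
The values for $j=3$ are opposite to these, and those for $j=1$ are zero. The other sextic terms in~\eqref{D} contribute $O(\eps^8)$, because $W(p)=0$ and the $w_j(p)$ are real. Since $\nv_2-\nv_3=(-\sqrt3,0)$ and $(\eps r)^2=\mu/(2a+b)$, we obtain~\eqref{speed}, which proves~(iii).

The coefficient in~\eqref{speed} is generically non-zero, so a stable travelling pattern bifurcates directly from standing hexagons for an open set of coefficients. For example, take $(a,b,c)=(1,-1,1)$ and $(\nu_1,\nu_2,\nu_3,\nu_4)=(1,-2,0,0)$. These values satisfy all the non-degeneracy conditions and give $m_1m_2=-1$. The effect is non-variational: if $R$ is a gradient then $R=\frac16\nabla\re\Lambda$, so~\eqref{RV} gives $m_2=3m_1$ and branch~10 is unstable.

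\subsection{Long-time behaviour}\label{sec:conv}

Let $G=g\circ g$ and suppose that (iv) is false. Then there are $\mu_k\to0$ and $\omega$-limit sets $\Omega_k$ of $G(\cdot\,;\mu_k)$, none of them a single point, with $r_k=\max_{\Omega_k}|z|\to0$. Put $\eps_k=\max(r_k,|\mu_k|^{1/2})$ and use the coordinate $\zeta=z/\eps_k$. Along a subsequence, $\mu_k/\eps_k^2\to s\in[-1,1]$ and $\Omega_k$ converges in the Hausdorff metric to a compact subset $\Omega$ of the unit ball.

On bounded sets we have, in the $C^1$ norm,
\[
 G(\zeta)=\zeta+2\eps_k^2\left[s\zeta-N(\zeta)+o(1)\right].
\]
This is an Euler step for the gradient flow $\dot\zeta=s\zeta-N(\zeta)$. Fix $t_0>0$ small enough that the time-$2t_0$ map $\Phi$ of this flow is defined on $|\zeta|\le3$. Convergence of Euler's method, for the flow and its variational equation, shows that $\Phi_k=G^{\lfloor t_0/\eps_k^2\rfloor}$ tends to $\Phi$ in $C^1$ on $|\zeta|\le2$.

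By (R1), every point of $\Omega_k$ is chain recurrent for $\Phi_k$ restricted to~$\Omega_k$. Replacing the points of a chain by nearby points of $\Omega$ shows that the same is true of $\Phi$ on~$\Omega$. The potential $Q-\frac12s|\zeta|^2$ has finitely many critical values by section~\ref{sec:cubic}, so $\Omega$ consists of equilibria. Moreover $\Omega$ is connected, because $G$ is chain transitive on $\Omega_k$ and moves points by $O(\eps_k^2)$. Hence $\Omega$ is the origin or lies in one circle of equilibria.

If $\Omega=\{0\}$, then $r_k/\eps_k\to0$, so $|s|=1$ and the origin is a hyperbolic fixed point of~$\Phi$. By (R2), $\Omega_k=\{0\}$ for large $k$, a contradiction.

Otherwise $s\ne0$, since no $\Delta$ vanishes, and the circle is normally hyperbolic by section~\ref{sec:cubic}. By (R2), $\Phi_k$ has a nearby invariant circle $C_k$ that contains every nearby invariant set. In particular $C_k$ contains $\Omega_k$ and the fixed points of $G$ found near this circle in section~\ref{sec:lock}. It also contains $G(C_k)$, since $G$ commutes with~$\Phi_k$. So $G$ restricts to an orientation-preserving diffeomorphism of $C_k$. This has fixed points, all hyperbolic by~(ii), so they are alternately sinks and sources and are its only chain recurrent points. Thus $\Omega_k$ is a finite set of fixed points. Being chain transitive, it is a single point. This contradiction proves~(iv).

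\subsection{Time-averaged behaviour}\label{sec:avg}

The symmetries forced on a time average are those that preserve the attractor as a set~\cite{BDG}. By~(iv), the limit set of any orbit in $U$ is the origin or one of our period-two orbits. For the latter, the setwise symmetry group is conjugate to a group in table~\ref{tab:br} with the tildes removed, and so has order at most~16. The experimental average has the translations $\tau_1^3$ and~$\tau_2^3$. A subgroup containing these and a $60^\circ$ rotation has order at least~24. So no non-trivial limit set near onset has the observed averaged symmetry. In particular, cycling between stripe orientations cannot account for it.

Approximate symmetry can nevertheless have a simple cause. Weakly damped modes are known to influence Faraday patterns~\cite{STS}, and~\cite{RSF} suggests that they may select the secondary instability. We now compute the effect of such a mode on the average.

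Suppose that the problem depends smoothly on a second parameter $\delta\geq0$. Write the full stroboscopic map at $\mu=0$, with translations factored out, as $Y\mapsto\mathcal LY+\mathcal B(Y,Y)+\cdots$ on a Banach space. Assume that $\mathcal L$ has a double eigenvalue $1-\delta$ whose eigenspace transforms like $W$ (irrep~7 of~\cite{TRHS,RSF}). Assume also that $I-\mathcal L$ has a uniformly bounded inverse on the complementary spectral subspace. Let $\mathcal A(Y)$ be the image averaged over one forcing period starting from the state~$Y$; we take $\mathcal A$ to be smooth and equivariant.

Fix $\delta>0$ for which our non-degeneracy conditions hold, and let $Y_\pm$ be the two points of branch~2. Adding the equations for $Y_+$ and $Y_-$ shows that their mean is
\[
 V=(I-\mathcal L)^{-1}\mathcal B(z,z)+O(|z|^4),
\]
while their half-difference is $z+O(|z|^3)$. The average $\bar u=\frac12[\mathcal A(Y_+)+\mathcal A(Y_-)]$ therefore differs from the average $\bar u_0$ of the hexagons by
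\[
 D\mathcal A(0)V+\tfrac12D^2\mathcal A(0)(z,z)+O(|z|^4).
\]
The component of $\mathcal B(z,z)$ in the weakly damped eigenspace is a quadratic of weight two that is invariant under permutations and sign changes and commutes with conjugation. So it equals $\chi W$ with $\chi$ real. The operator $(I-\mathcal L)^{-1}$ multiplies this component by $1/\delta$, and all the other quadratic terms stay bounded as $\delta\to0$. On branch~2, $W=-|z|^2$. Hence, if $\chi\ne0$,
\begin{equation}\label{avg}
 \lim_{\mu\to0}\frac{\bar u-\bar u_0}{|z|^2}=-\frac{\chi}{\delta}\left[\psi+O(\delta)\right],
\end{equation}
where $\psi$ is the image under $D\mathcal A(0)$ of the eigenvector with coordinate~$1$, taken at $\delta=0$.

The function $\psi$ is invariant under $\langle\tau_1^3,\tau_2^3,\kappa_x,\rho\rangle$ and satisfies $\psi+\tau_1^2\psi+\tau_1^4\psi=0$. If it is non-zero, it is thus a pattern on the $\sqrt3$ lattice with exact $60^\circ$ symmetry. Equation~\eqref{avg} says that the average breaks this symmetry only at relative order~$\delta$, although the snapshots remain striped at order~$|z|$.

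\section{Discussion}\label{sec:disc}

We have replaced the lower bound of six branches in~\cite{TRHS} by a complete description of the generic bifurcation. There are ten or twelve branches and no other recurrent behaviour, and table~\ref{tab:sel} gives the selected pattern. The identification of superlattice-two with branch~2, and its spatio-temporal symmetry, are unaffected, but its stability condition becomes~\eqref{SL2}. The other six-dimensional irrep of $\Gamma^s$ differs from this one only by the factor $\det J_\gamma$. It generates the same matrix group~$\Gamma$, so statements (i)--(iv) hold for it too, once each reflection in table~\ref{tab:br} is composed with~$\tau_t$.

Four of the possible stable patterns are absent from~\cite{TRHS}. Branches 7 and~8 have threefold symmetry, and no half-turn is forced on them even on average. Branches 9 and~10 occupy a sector adjacent to that of superlattice-two, across the line $\alpha_3=\alpha_2-\alpha_1$, which makes them natural candidates for an experimental search. Branch~10 would be recognised by slow motion along its mirror line, at a speed proportional to the sixth power of the superlattice amplitude.

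The question of the $60^\circ$ symmetry is settled only in part. We have proved that no attractor near onset forces it. The explanation~\eqref{avg}, on the other hand, depends on a spectral hypothesis that we have not verified for the fluid used in~\cite{KPG}. It also carries a constraint. Symmetry allows the damped mode to act back on the marginal modes, at quadratic order, only through the product of its amplitude with~$\bar z_j$. This contributes a term proportional to $\chi/\delta$ to the coefficient $c=\alpha_3$ of~\eqref{missing}. Condition~\eqref{SL2} requires $-(a+b)<c<-b/2$, so the back-reaction must be weak if superlattice-two is to be stable at onset. A Floquet calculation for the hexagons could test both requirements.

Finally, our results are local and concern perturbations periodic on the twelve-hexagon cell. They do not address long-wave instabilities, or subcritical branches that regain stability at finite amplitude. Deciding which row of table~\ref{tab:sel} applies to a given fluid requires the coefficients to be computed from the hydrodynamic equations.

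\end{document}
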